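\documentclass{amsart}

\title{Joins of circles and the $K$-theory of cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\xto}{\xrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\TC}{\textnormal{TC}}
\newcommand{\Map}{\textnormal{Map}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\begin{abstract}
We give a short proof of Angeltveit's theorem, conjectured by Hesselholt, which expresses the algebraic $K$-theory of $k[x,y]/(x^b-y^a)$ in terms of de Rham--Witt forms for every regular $\bF_p$-algebra $k$. A bar construction shows that the simplicial complexes which control the calculation are equivariantly equivalent to joins of circles and finite sets. This takes no homology calculation, and it proves Hesselholt's Conjecture B in its original unstable form.
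\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a new and simpler proof of Angeltveit's calculation \cite[Theorem 1.1]{An19} of the algebraic $K$-theory of a planar cusp. Fix relatively prime integers $a,b \geq 2$. Let $\ell(a,b,m)$ count the solutions of $ai+bj=m$ in positive integers, and let $S(a,b,r)$ be the truncation set of those $m \geq 1$ for which $\ell(a,b,m) \leq r$. We write $\bW_S\Omega^*_k$ for the big de Rham--Witt complex and put $S/e = \{n \mid en \in S\}$.

\begin{thm} \label{t:main}
Suppose $k$ is a regular $\bF_p$-algebra and $p \nmid a$. Put $A = k[x,y]/(x^b-y^a)$ and $\mathfrak{a} = (x,y)$. The relative $K$-groups of $A$ fit into a long exact sequence
\begin{multline*}
 \ldots \to \bigoplus_{r \geq 0} \bW_{S/b} \Omega_k^{q-2r}/V_a \bW_{S/ab} \Omega_k^{q-2r} \xto{V_b} \bigoplus_{r \geq 0} \bW_S \Omega_k^{q-2r}/V_a \bW_{S/a} \Omega_k^{q-2r} \\ \to K_q(A, \mathfrak{a})
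 \to \bigoplus_{r \geq 0} \bW_{S/b} \Omega_k^{q-2r-1}/V_a \bW_{S/ab} \Omega_k^{q-2r-1} \xto{V_b} \ldots
\end{multline*}
with $S = S(a,b,r)$ in the $r$'th summand.
\end{thm}

Hesselholt \cite[Theorem A]{He14} reduced this statement to a conjecture, his Conjecture B, about a family of simplicial complexes $\Sigma(a,b,m)$ with an action of the cyclic group $C_m$. We determine the equivariant homotopy type of these complexes. It is a join with one factor for each solution of $ai+bj=m$ in non-negative integers. The factor is a circle if $i,j>0$, a set of $a$ points if $j=0$, and a set of $b$ points if $i=0$.

The reason is as follows. The presentation $x^b=y^a$ exhibits the monoid generated by $a$ and $b$ as a two-sided bar construction on three copies of the free monoid $\bN_0=\{0,1,2,\ldots\}$. In weight $m$ this bar construction is a simplex, whose vertices are the solutions $(i,j)$. Up to homotopy, applying the cyclic bar construction replaces each non-zero element of $\bN_0$ by a circle. This turns the simplex into a bundle over a circle whose fiber is the join.

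\subsection*{Outline}
Section \ref{s:THH} describes $THH(A)$ in terms of polynomials with roots on the unit circle and states the geometric result, Theorem \ref{t:main2}. That result is proved in Section \ref{s:join}. Theorem \ref{t:main} then follows from \cite[Theorem A]{He14}. So that the reader does not have to rely on that reduction, Section \ref{s:K} derives Theorem \ref{t:main} directly from Theorem \ref{t:main2} and general results which do not involve the ring $A$.

\subsection*{Relationship to other work}
Angeltveit \cite[Theorem 2.1]{An19} proves a stable, $p$-complete, $C_{p^n}$-equivariant form of Conjecture B. He computes the $\bZ[C_m]$-module $H_*(\Sigma(a,b,m))$ using explicit cycles, studies the Picard group of $p$-complete $C_{p^n}$-spectra using the Segal conjecture and Tate spectral sequences, and combines the two by a recognition theorem. Section \ref{s:join} replaces all three steps. Hesselholt and Nikolaus \cite{HeNi20} give a different proof of Theorem \ref{t:main} for perfect $k$, which Riggenbach \cite{Ri22} extends to perfectoid rings. The Hesselholt--Nikolaus proof starts from the calculation of the Hochschild complex of the cusp as a mixed complex in \cite{GGRV92, La95}. We do not need that calculation either. We have not found a proof of Conjecture B itself in the literature.

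The ingredients of our argument are classical. The model of the cyclic bar construction by labelled points on a circle is an instance of McCord's construction \cite{Mc69}. Lemma \ref{l:simplex} is essentially Morton's description of the symmetric powers of a circle \cite{Mo67}; for cyclic bar constructions it appears in \cite{HeMa97b, He14}. Lemma \ref{l:bar} is a form of the familiar principle that $THH$ preserves relative tensor products of commutative rings. Our contribution is the observation that, with a small model for $B^{cy}(\bN_0)$, the resulting bar construction is fiberwise homeomorphic to a join. Section \ref{s:K} follows the method of \cite{HeMa97b, He14}, and we claim no originality for it.

\section{Topological Hochschild homology of $A$} \label{s:THH}
From now on we drop $a$ and $b$ from the notation and write $\ell(m)$, $\Sigma(m)$ and so on. Let $\Gamma \subset \bN_0$ be the submonoid generated by $a$ and $b$, so that $A = k[\Gamma] \subset k[\bN_0] = k[t]$. Fix integers $c,d$ with $ad-bc=1$. Let $\bT \subset \bC$ be the unit circle, let $C_m \subset \bT$ be the subgroup of order $m$, and put $\chi(\theta) = \exp(2\pi\sqrt{-1}\,\theta)$.

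The following notion keeps track of fixed points.

\begin{defn}
A \emph{system} $U$ consists of a $C_m$-space $U(m)$ for each $m \geq 1$, together with homeomorphisms $\psi_s : U(m) \to U(sm)^{C_s}$ such that $\psi_1 = \textnormal{id}$, $\psi_s\psi_{s'} = \psi_{ss'}$, and $z \cdot \psi_s(x) = \psi_s(z^s \cdot x)$ for $z \in C_{sm}$. A map of systems is a family of equivariant maps commuting with the $\psi_s$. It is an \emph{equivalence} if each of these maps is a weak equivalence of underlying spaces. Pointed systems are defined in the same way.
\end{defn}

Since $U(m)^{C_s} \cong U(m/s)$ for $s \mid m$, an equivalence of systems is automatically a weak equivalence on all fixed sets.

For example, let $\Delta^{m-1}$ have barycentric coordinates $(\tau_n)_{n \in \bZ/m}$. These simplices form a system, in which $\chi(1/m)$ sends $(\tau_n)$ to $(\tau_{n-1})$ and $\psi_s(\tau) = (\tau_n/s)_{n \in \bZ/sm}$. Hesselholt's complex $\Sigma(m) \subset \Delta^{m-1}$ consists of the points $\tau$ for which any two consecutive elements of $\{n \in \bZ \mid \tau_n > 0\}$ differ by an element of $\Gamma$. The $\Sigma(m)$ form a subsystem, and we get a pointed system
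\[
 X(m) = \Delta^{m-1}_+/\Sigma(m)_+.
\]

To relate $X$ to $THH(A)$, let $P$ be the multiplicative topological monoid of monic polynomials $f(w)$ with all roots in $\bT$. Let $P_\Gamma \subset P$ consist of the polynomials in which the multiplicity of every root lies in $\Gamma$. A point of the cyclic bar construction $B^{cy}(\bN_0)$ is represented by $(n_0,\ldots,n_l) \in \bN_0^{l+1}$ and $0 = \theta_0 \leq \theta_1 \leq \ldots \leq \theta_l \leq 1$. Sending it to $\prod_j (w-\chi(\theta_j))^{n_j}$ gives isomorphisms of topological monoids
\[
 B^{cy}(\bN_0) \cong P, \qquad B^{cy}(\Gamma) \cong P_\Gamma,
\]
as these maps are continuous bijections of compact Hausdorff spaces in each degree. The circle acts by rotating the roots. The homeomorphism of \cite{BHM93} from a cyclic bar construction onto its $C_s$-fixed points repeats a configuration $s$ times around the circle, so it becomes $(\psi_s f)(w) = f(w^s)$.

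We will compare $P$ to the submonoid
\[
 M = \{(0,1)\} \cup \{(n,u) \mid n > 0,\ u \in \bT\}
\]
of the group $\bZ \times \bT$. We write this group multiplicatively and call $n$ the degree of $(n,u)$. Put $z \cdot (n,u) = (n,z^nu)$ and $\psi_s(n,u) = (sn,u)$. On both $P$ and $M$ the circle acts by monoid automorphisms, and $\psi_s$ is a monoid isomorphism onto the $C_s$-fixed points. The homomorphism
\[
 \kappa : P \to M, \qquad \kappa(f) = (\deg f, f(0)),
\]
respects this structure.

For $m \geq 1$, the degree $m$ part of $M$ is the single orbit $\bT \cdot (m,1) \cong \bT/C_m$. Hence a $\bT$-space mapping equivariantly to it is the fiber bundle $\bT \times_{C_m} U$, where $U$ is the fiber over $(m,1)$.

\begin{lemma} \label{l:simplex}
The fibers of $P$ and $P_\Gamma$ over the points $(m,1)$ form the systems $\Delta^{m-1}$ and $\Sigma(m)$. In particular, $\kappa : P \to M$ is a weak equivalence.
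\end{lemma}

\begin{proof}
Given $f \in P$ of degree $m$, list the real solutions of $f(\chi(\theta)) = 0$, with multiplicity, as a non-decreasing sequence $(\theta_n)_{n \in \bZ}$. Then $\theta_{n+m} = \theta_n+1$. The indexing is unique up to a shift, and a shift by one step changes $\theta_1 + \ldots + \theta_m$ by $1$. Since $f(0) = \chi(\theta_1+\ldots+\theta_m - m/2)$, the polynomials with $f(0)=1$ correspond bijectively to the sequences with
\[
 \theta_1 + \ldots + \theta_m = m/2.
\]
Such a sequence is determined by its gaps $\tau_n = \theta_{n+1}-\theta_n$, and these form an arbitrary point of $\Delta^{m-1}$. We obtain a continuous bijection, hence a homeomorphism, from $\Delta^{m-1}$ to $\kappa^{-1}(m,1)$.

The multiplicities of the roots of $f$ are the differences between consecutive indices $n$ with $\tau_n>0$, so $P_\Gamma$ corresponds to $\Sigma(m)$. The polynomials $\chi(1/m) \cdot f$ and $\psi_s f$ have the sequences $(\theta_{n-1}+1/m)$ and $(\theta_n/s)$, whose sums over $1 \leq n \leq m$ and $1 \leq n \leq sm$ are $m/2$ and $sm/2$. Their gaps are $(\tau_{n-1})$ and $(\tau_n/s)$, as required.
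\end{proof}

Let $T = THH(k)$, regarded as a genuine cyclotomic spectrum. For a pointed system $U$, the maps $[z^s,x] \mapsto [z,\psi_s x]$ identify $\bigvee_m \bT_+ \sma_{C_m} U(m)$ with its $C_s$-fixed points. They make the derived smash product
\[
 T_U = T \sma \bigvee_{m \geq 1} \bT_+ \sma_{C_m} U(m)
\]
a cyclotomic spectrum, and equivalent systems give equivalent cyclotomic spectra. For any monoid $\Pi$ there is a natural equivalence of cyclotomic spectra $THH(k[\Pi]) \simeq T \sma B^{cy}(\Pi)_+$, by \cite[Theorem 7.1]{HeMa97}. So Lemma \ref{l:simplex} gives a cofiber sequence
\begin{equation} \label{e:cofiber}
 THH(A) \to THH(k[t]) \to T_X.
\end{equation}

Next we describe Hesselholt's proposed model for $X$. For a space $U$, let $\wt{U}$ be the mapping cone of $U_+ \to S^0$. In particular $\wt{\varnothing} = S^0$.

\begin{defn} \label{d:Y}
Let $J(m) = \{(i,j) \in \bN_0^2 \mid ai+bj=m\}$, ordered by the first coordinate. Write $\bC(\nu)$ for the character $z \mapsto z^\nu$ of $\bT$, and put
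\[
 \lambda(m) = \bigoplus_{(i,j) \in J(m),\ i,j>0} \bC(ci+dj) = \bigoplus_{cm/a < \nu < dm/b} \bC(\nu).
\]
If $a \mid m$, let $O_a(m)$ be the set $C_a$ with $z \in C_m$ acting as multiplication by $z^{m/a}$. Otherwise let $O_a(m) = \varnothing$. Define $O_b(m)$ likewise, and put
\[
 Y(m) = \wt{O}_a(m) \sma S^{\lambda(m)} \sma \wt{O}_b(m).
\]
This is a pointed system, with $\psi_s$ induced by the identity maps of $C_a$ and $C_b$ and the identity maps $\bC(\nu) \to \bC(s\nu)$.
\end{defn}

\begin{thm} \label{t:main2}
There are a system $D$ and equivalences of pointed systems
\[
 X \xleftarrow{\ \alpha\ } \wt{D} \xto{\ \beta\ } Y.
\]
\end{thm}

\begin{cor} \label{c:conjB}
There are pointed $C_m$-homotopy equivalences $u_m : X(m) \to Y(m)$ such that $\psi_s^{-1} u_{sm} \psi_s$ is $C_m$-homotopic to $u_m$ for all $s$ and $m$.
\end{cor}

\begin{proof}
By the equivariant Whitehead theorem there is a pointed $C_m$-map $\sigma_m : X(m) \to \wt{D}(m)$ with $\alpha\sigma_m \simeq \textnormal{id}$, and it is unique up to $C_m$-homotopy. The map $\psi_s^{-1}\sigma_{sm}\psi_s$ has the same property, so it is homotopic to $\sigma_m$. Take $u_m = \beta\sigma_m$, which is an equivariant weak equivalence between $C_m$-CW complexes.
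\end{proof}

Conjecture B of \cite{He14} asks for maps $u_m$ with this compatibility such that $\bT_+ \sma_{C_m} u_m$ is a homology isomorphism, so it follows from Corollary \ref{c:conjB}.

\section{The homotopy type of $\Sigma(a,b,m)$} \label{s:join}
The proof of Theorem \ref{t:main2} consists of applying one construction to the three monoids $\bN_0$, $P$ and $M$.

\begin{defn}
For a commutative topological monoid $N$, consider the topological category with object space $N^2$ and morphism space $N^3$ in which $(f,h,g)$ is a morphism
\[
 (f,h^ag) \to (fh^b,g).
\]
Composition multiplies the elements $h$. Its nerve is a two-sided bar construction $E_\bullet(N)$, with $E_n(N) = N \times N^n \times N$. Let $E(N)$ be the geometric realization, and let $\epsilon : E(N) \to N$ be the map induced by $(f,g) \mapsto f^ag^b$.
\end{defn}

For $(i,j) \in J(m)$, put
\[
 Z_{i,j} = \{(f,g) \in M^2 \mid \deg f = i,\ \deg g = j,\ f^ag^b = (m,1)\}.
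\]

\begin{lemma} \label{l:join}
The fiber $Z(m)$ of $\epsilon : E(M) \to M$ over $(m,1)$ is the join of the spaces $Z_{i,j}$ for $(i,j) \in J(m)$. The fiber of $\epsilon : E(\bN_0) \to \bN_0$ over $m$ is the simplex with vertex set $J(m)$.
\end{lemma}

\begin{proof}
Let $(f,g)$ and $(f',g')$ be objects in the fiber over $(m,1)$, so $(f'/f)^a = (g/g')^b$ in the group $\bZ \times \bT$. Since $ad-bc=1$, the equations $h^b = f'/f$ and $h^a = g/g'$ have exactly one solution in this group, namely
\[
 h = (g/g')^d (f'/f)^{-c}.
\]
It is a non-identity element of $M$ precisely when it has positive degree, that is, when $\deg f < \deg f'$. So there is exactly one non-identity morphism $(f,g) \to (f',g')$ if $\deg f < \deg f'$, depending continuously on the two objects, and there is none otherwise.

It follows that the space of non-degenerate $n$-simplices in the fiber is
\[
 \coprod_{(i_0,j_0) < \ldots < (i_n,j_n) \textnormal{ in } J(m)} Z_{i_0,j_0} \times \ldots \times Z_{i_n,j_n},
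\]
and that the face maps omit a factor. The realization of this is the join, by definition. The same argument applies to $\bN_0 \subset \bZ$, with a point in place of each $Z_{i,j}$.
\end{proof}

\begin{lemma} \label{l:bar}
The maps $P_\Gamma \xleftarrow{\ \epsilon\ } E(P) \xto{E(\kappa)} E(M)$ are weak equivalences.
\end{lemma}

\begin{proof}
The set $J(m)$ is non-empty exactly when $m \in \Gamma$. So by Lemma \ref{l:join}, the map of simplicial commutative monoids $\epsilon : E_\bullet(\bN_0) \to \Gamma$ is a weak equivalence. Apply the cyclic bar construction to get a map of bisimplicial sets
\[
 B^{cy}_l(E_n(\bN_0)) = E_n(\bN_0)^{l+1} \to \Gamma^{l+1} = B^{cy}_l(\Gamma).
\]
It is a weak equivalence for each fixed $l$, and hence on realizations. Realization preserves finite products, so realizing the source in the $l$-direction gives $E_n(B^{cy}(\bN_0)) = E_n(P)$. Thus the realized map is $\epsilon : E(P) \to P_\Gamma$.

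The map $E_n(\kappa) = \kappa^{n+2}$ is a weak equivalence for each $n$, by Lemma \ref{l:simplex}. The identity elements of $P$ and $M$ are isolated points, so all degeneracy maps are inclusions of unions of components. Therefore $E(\kappa)$ is a weak equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
The functor $E$ commutes with passage to $C_s$-fixed points. So $E(P)$ and $E(M)$ inherit $\bT$-actions and homeomorphisms $\psi_s$ onto their $C_s$-fixed points. The maps in Lemma \ref{l:bar} respect this structure, and they are maps over $M$. Let $D(m)$ be the fiber of $\kappa\epsilon : E(P) \to M$ over $(m,1)$. All three spaces are fiber bundles over the degree $m$ part of $M$, so Lemma \ref{l:bar} gives weak equivalences of fibers. By Lemmas \ref{l:simplex} and \ref{l:join}, these are equivalences of systems
\begin{equation} \label{e:zigzag}
 \Sigma(m) \leftarrow D(m) \to Z(m) = \mathop{\ast}_{(i,j) \in J(m)} Z_{i,j}.
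\end{equation}

It remains to compare $\wt{\Sigma}$ with $X$ and $\wt{Z}$ with $Y$. Map the cone on $\Sigma(m)$ linearly to $\Delta^{m-1}$, sending the cone point to the barycenter. This is a map of contractible spaces, so collapsing $\Sigma(m)$ in both gives an equivalence of systems $\wt{\Sigma} \to X$.

Write a point of $Z_{i,j}$ as $((i,u),(j,v))$. The conditions on it are that $u^av^b=1$, that $u=1$ if $i=0$, and that $v=1$ if $j=0$. An element $z \in C_m$ sends $(u,v)$ to $(z^iu,z^jv)$, and $\psi_s : Z_{i,j} \to Z_{si,sj}$ leaves $(u,v)$ unchanged. There are three cases.
\begin{enumerate}
\item If $j=0$, then $u$ identifies $Z_{i,j}$ with $O_a(m)$.
\item If $i=0$, then $v$ identifies $Z_{i,j}$ with $O_b(m)$.
\item If $i,j>0$, then $u^cv^d$ identifies $Z_{i,j}$ with the unit circle in $\bC(ci+dj)$, because $(u,v) \mapsto (u^av^b,u^cv^d)$ is an automorphism of $\bT^2$.
\end{enumerate}
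For a compact Hausdorff space $U$, the space $\wt{U}$ is the one-point compactification of the open cone on $U$. The open cone on a join is the product of the open cones on the factors. Hence
\[
 \wt{Z}(m) \cong \bigwedge_{(i,j) \in J(m)} \wt{Z}_{i,j} \cong Y(m),
\]
compatibly with the actions and with the maps $\psi_s$.
\end{proof}

\begin{remark}
For $(a,b)=(2,3)$, the equivalences \eqref{e:zigzag} give $\Sigma(5) \simeq S^1$, $\Sigma(6) \simeq C_2 \ast C_3$ and $\Sigma(12) \simeq C_2 \ast S^1 \ast C_3$. In general, the homology calculation of \cite[Section 3]{An19} can be read off from \eqref{e:zigzag}.
\end{remark}

\section{Proof of Theorem \ref{t:main}} \label{s:K}
We use non-connective $K$-theory. We compute $\TC$ of a cyclotomic spectrum as the homotopy limit of its $C_n$-fixed points, for all $n \geq 1$, over the Frobenius maps $F$ and the restriction maps $R$. For $\bF_p$-algebras this agrees with both the $p$-typical and the integral version of $\TC$; see \cite[Section 6.4]{DGM13}.

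We need three general theorems. The first is Quillen's theorem \cite{Qu73} that $K(k[t]) \simeq K(k)$ for regular $k$. The second concerns the fiber $K^{inv}$ of the cyclotomic trace $K \to \TC$. It is proved in this form by Land and Tamme \cite{LaTa19}, following earlier work which includes \cite{Mc97, GeHe06}.

\begin{thm} \label{t:excision}
The functor $K^{inv}$ takes a surjection with nilpotent kernel to an equivalence. If a ring map $B \to B'$ carries an ideal $I$ of $B$ isomorphically onto an ideal of $B'$, then $K^{inv}$ takes the square formed by $B$, $B'$, $B/I$ and $B'/I$ to a homotopy cartesian square.
\end{thm}

The third is the calculation of the equivariant homotopy groups of $T = THH(k)$ by Hesselholt and Madsen \cite{HeMa01}. Accounts for regular $k$ are given in \cite{He05} and \cite[Section 2]{He14}.

\begin{thm} \label{t:TR}
Let $k$ be a regular $\bF_p$-algebra, let $\lambda$ be a finite dimensional complex $\bT$-representation, and let $m \geq 1$. Let $S_r$ be the set of divisors $n$ of $m$ with $\dim_\bC \lambda^{C_{m/n}} \leq r$. For the divisors $e$ of $m$ there are isomorphisms
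\[
 \pi_q (T \sma S^\lambda)^{C_{m/e}} \cong \bigoplus_{r \geq 0} \bW_{S_r/e}\Omega_k^{q-2r},
\]
under which the transfer maps correspond to the Verschiebung maps.
\end{thm}

For a pointed system $U$, put $L_m(U) = (T \sma U(m))^{C_m}$. The cyclotomic structure of $T$ and the maps $\psi_s^{-1}$ give restriction maps $R_s : L_{sm}(U) \to L_m(U)$. Let $L(U)$ be the homotopy limit of the $L_m(U)$ over the positive integers ordered by divisibility.

\begin{lemma} \label{l:TC}
Suppose the connectivity of $U(m)$ tends to infinity with $m$. Then $\TC(T_U) \simeq \Sigma L(U)$. For each $q$, the map $\pi_q L(U) \to \pi_q L_m(U)$ is an isomorphism for all sufficiently divisible $m$.
\end{lemma}

\begin{proof}
The spectra $T^{C_n}$ are connective. So if all fixed sets of a pointed $C_n$-space $Q$ are $N$-connected, then $(T \sma Q)^{C_n}$ is $N$-connected. The fiber of $R_s$ is $(T \sma E\mathcal{F}_+ \sma U(sm))^{C_{sm}}$, where $\mathcal{F}$ is the family of subgroups not containing $C_s$. Each fixed set of $E\mathcal{F}_+ \sma U(sm)$ is contractible or equivalent to some $U(n)$ with $n \nmid m$. For any given $N$, all such $U(n)$ are $N$-connected once $m$ is sufficiently divisible. This proves the second claim.

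Let $T_m$ be the $m$'th wedge summand of $T_U$. For fixed $n$ the connectivity of $T_m^{C_n}$ tends to infinity with $m$, by the same estimate, so $T_U^{C_n} \simeq \prod_m T_m^{C_n}$. Write $S^1$ as $[-\frac12,\frac12]$ with its endpoints identified, and consider the collapse maps
\[
 \gamma : \bT_+ \sma_{C_m} U(m) \to S^1 \sma U(m), \qquad [\chi(\theta/m),x] \mapsto \theta \sma x \quad (|\theta| \leq \tfrac12).
\]
They are $C_m$-equivariant and commute with the $\psi_s$. The Wirthm\"uller isomorphism \cite[II.6]{LMS86} says that $\gamma$ identifies $T_m$ with the $\bT$-spectrum coinduced from the $C_m$-spectrum $\Sigma T \sma U(m)$. If $m \mid n$, then $C_m$ acts trivially on $\bT/C_n$, and so
\[
 T_m^{C_n} \simeq \Map((\bT/C_n)_+, \Sigma L_m(U)).
\]
The homotopy colimit of the circles $\bT/C_n$ is a $K(\bQ,1)$, whose reduced suspension spectrum is rational. On the other hand $L_m(U)$ is killed by a power of $p$, since it is a module over $T^{C_m}$ and $\pi_0 T^{C_m}$ is a ring of Witt vectors of finite length in $k$. Hence $\gamma$ induces an equivalence $\holim_F T_m^{C_n} \to \Sigma L_m(U)$, and
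\[
 \holim_F T_U^{C_n} \simeq \prod_{m \geq 1} \Sigma L_m(U).
\]
Because $\gamma$ commutes with $\psi_s$, the $m$'th component of the operator $R_s$ on this product is the projection to the factor $sm$ followed by $R_s : \Sigma L_{sm}(U) \to \Sigma L_m(U)$. The homotopy limit over these operators is therefore $\Sigma L(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The ideal $I = t^{ab}k[t]$ is contained in $A$, and $A/I$ and $k[t]/I$ are both nilpotent extensions of $k$. By Theorem \ref{t:excision}, $K^{inv}(A) \to K^{inv}(k[t])$ is an equivalence. Together with Quillen's theorem, this identifies $K(A,\mathfrak{a})$ with the fiber of $\TC(A) \to \TC(k[t])$. The space $Y(m)$ is $(2\ell(m)-1)$-connected, and $\ell(m) \geq m/ab-1$. So \eqref{e:cofiber}, Theorem \ref{t:main2} and Lemma \ref{l:TC} give
\[
 K(A,\mathfrak{a}) \simeq \Sigma^{-1}\TC(T_X) \simeq \Sigma^{-1}\TC(T_Y) \simeq L(Y).
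\]

Let $O_1(m)$ be a point and let $O_{ab}(m) = O_a(m) \times O_b(m)$. For $e \in \{1,a,b,ab\}$ define a pointed system by $Y_e(m) = O_e(m)_+ \sma S^{\lambda(m)}$. By Definition \ref{d:Y}, $Y$ is the iterated mapping cone of the square of projections between these four systems. Hence $K(A,\mathfrak{a})$ is the iterated cofiber of
\begin{equation} \label{e:square}
\vcenter{\xymatrix{
 L(Y_{ab}) \ar[r] \ar[d] & L(Y_b) \ar[d] \\
 L(Y_a) \ar[r] & L(Y_1).
}}
\end{equation}

Fix $q$. Choose $m$ so that the second claim of Lemma \ref{l:TC} holds for all four systems, and so that $m$ is divisible by $ab$ and by every element of the finite sets $S(a,b,r)$ with $2r \leq q$. Then $O_e(m) \cong C_m/C_{m/e}$, so
\[
 \pi_q L(Y_e) \cong \pi_q L_m(Y_e) \cong \pi_q (T \sma S^{\lambda(m)})^{C_{m/e}},
\]
and the projections induce the transfer maps. For $n \mid m$ we have $\dim_\bC \lambda(m)^{C_{m/n}} = \ell(n)$. So the set $S_r$ in Theorem \ref{t:TR} equals $S = S(a,b,r)$ whenever $2r \leq q$, and the summands with $2r>q$ vanish. Thus $\pi_q$ takes \eqref{e:square} to
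\[ \xymatrix{
 \bigoplus_r \bW_{S/ab} \Omega_k^{q-2r} \ar[r]^-{V_a} \ar[d]_{V_b} & \bigoplus_r \bW_{S/b} \Omega_k^{q-2r} \ar[d]^{V_b} \\
 \bigoplus_r \bW_{S/a} \Omega_k^{q-2r} \ar[r]^-{V_a} & \bigoplus_r \bW_S \Omega_k^{q-2r}.
} \]
These groups are $\bZ_{(p)}$-modules, $F_aV_a = a$, and $p \nmid a$. So the horizontal maps are injective for every $q$, and their cokernels are the homotopy groups of the two horizontal cofibers in \eqref{e:square}. The map between those cofibers induces $V_b$ and has cofiber $K(A,\mathfrak{a})$. Its long exact sequence of homotopy groups is the sequence in the theorem.
\end{proof}

\end{document}
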